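\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of convergence to travelling waves\\[2pt]
of finite width for a non-Lipschitzian reaction term}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\footnotesize {\sc Abstract.}
Dr\'abek and Tak\'a\v{c} proved that front-like solutions of the bistable
equation $u_t=u_{xx}+f(u)$ converge uniformly to a travelling wave when $f$
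is H\"older continuous and one-sided Lipschitz and the wave has finite
width. We give a short, self-contained proof. A single supersolution shows
that, after a finite time, the solution equals $0$ or $1$ outside a fixed
interval of the moving frame. On that interval an elementary inequality
bounds the energy by its dissipation, and convergence follows by
integration. The proof also removes the secant hypothesis of the original
theorem and gives an exponential rate in $C^2(\RR)$.\par}

\medskip\noindent
{\bf Keywords:} Fisher--Kolmogorov equation, non-Lipschitzian reaction,
travelling wave, shape defect, exponential convergence.

\smallskip\noindent
{\bf Mathematics Subject Classification:} 35K57, 35C07, 35B40.

\section{Introduction}\label{s:intro}

The subject of this article is the behavior for large time of solutions to
\begin{equation}\label{e:cauchy}
\left\{
\begin{aligned}
 u_t-u_{xx}&=f(u) &&\text{for } x\in\RR,\ t>0,\\
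 u(x,0)&=u_0(x) &&\text{for } x\in\RR .
\end{aligned}
\right.
\end{equation}
The equation goes back to {\sc R.~A.\ Fisher} \cite{Fisher} and to
{\sc A.\ Kolmogorov}, {\sc I.\ Petrovski}, and {\sc N.\ Piscounov}
\cite{KPP}. We treat the bistable case, in which $f$ has stable zeros at
$0$ and $1$ and an unstable zero $s_0$ between them. A {\em travelling
wave\/} is a pair $(c,U)\in\RR\times C^2(\RR)$ with
\begin{equation}\label{e:wave}
 U''+cU'+f(U)=0,\qquad U(-\infty)=0,\qquad U(+\infty)=1 .
\end{equation}
If $f$ is not Lipschitzian at $0$ and $1$, the profile may reach its limits
at finite points. We say that the wave has {\em finite width\/} if, for some
real numbers $z_0<z_1$,
\begin{equation}\label{e:width}
 U=0 \text{ on } (-\infty,z_0],\qquad
 U'>0 \text{ on } (z_0,z_1),\qquad
 U=1 \text{ on } [z_1,\infty).
\end{equation}

For $f\in C^1$, the exponential convergence of front-like solutions to a
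wave is a theorem of {\sc P.~C.\ Fife} and {\sc J.~B.\ McLeod} \cite{FM}.
Other proofs are due to {\sc X.\ Chen} \cite{Chen} and to {\sc T.\ Gallay}
and {\sc E.\ Risler} \cite{GR}; see also {\sc C.~B.\ Muratov} and
{\sc M.\ Novaga} \cite{MN}. These works rely on linearization or on the
strong maximum principle, both of which may fail for a H\"older continuous
$f$.

{\sc P.\ Dr\'abek} and {\sc P.\ Tak\'a\v{c}} \cite{DT} proved convergence,
without a rate, for waves of finite width. They classify all stationary
solutions in the moving frame, construct sub- and supersolutions of
Fife--McLeod type, deduce the Lyapunov stability of the wave, and locate a
wave in the $\omega$-limit set by minimizing an energy there. Later,
{\sc T.\ Giletti} and {\sc H.-Y.\ Kim} \cite{GK} treated monotone initial
data and reaction terms with jumps at the stable zeros. They use a sliding
argument based on a partial strong maximum principle.

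We give a direct proof of the theorem of \cite{DT}. The hypotheses
{\bf (H1)}--{\bf (H3)}, stated in Sections \ref{s:waves}
and~\ref{s:cauchy}, say that $f$ is bistable with $\int_0^1f<0$, H\"older
continuous, and one-sided Lipschitz.

\begin{theorem}\label{t:main}
{\rm (Exponential convergence.)}
Let $f$ satisfy {\bf (H1)}--{\bf (H3)}, and let $(c,U)$ be a travelling wave
of finite width. Let $u_0:\RR\to[0,1]$ be measurable, with
\begin{equation}\label{e:data}
 \limsup_{x\to-\infty}u_0(x)<s_0<\liminf_{x\to+\infty}u_0(x)
\end{equation}
in the sense of essential limits. Then \eqref{e:cauchy} has a unique mild
solution $u$. It is classical for $t>0$ and takes values in $[0,1]$. There
are a unique $\zeta\in\RR$ and constants $C,\gamma>0$, depending on $f$ and
$u_0$, such that
\[
 \|u(\cdot,t)-U(\cdot-ct+\zeta)\|_{C^2(\RR)}\le C\ee^{-\gamma t}
 \qquad\text{for all } t\ge1 .
\]
\end{theorem}

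This contains Theorems 1.1 and 4.6 of \cite{DT}, which also assume finite
width and require in addition a ``secant'' condition on $f$ (Hypothesis (H4)
there). The uniqueness of the wave is not used in the proof; it comes out as
Corollary~\ref{c:unique}.

The proof has two steps. First, one explicit supersolution shows that
$v(z,t)=u(z+ct,t)$ eventually equals $0$ to the left and $1$ to the right of
a fixed interval $J$. Second, write the wave equation in the form $U'=P(U)$
and put $w=v_z-P(v)$. In the norm of $L^2(J,\ee^{cz}\dd z)$ we show that
\begin{equation}\label{e:idea}
 \frac{\mathrm d}{\mathrm dt}\|w\|^2=-2\|v_t\|^2
 \qquad\text{and}\qquad \|w\|\le\Lambda\|v_t\| .
\end{equation}
So $w$ decays exponentially and $v$ converges to a solution of $V'=P(V)$,
which is a translate of $U$. The argument needs no stability theorem, no
$\omega$-limit set, no sliding, and no classification of stationary
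solutions.

Several ingredients are borrowed. The weighted energy, and the idea of
making barriers by deforming the wave, come from \cite{FM}. Reaching the
stable states in finite time and then trapping the solution between two
waves is also the first step of \cite{GK}. The function $w$ is the
{\em shape defect\/} of {\sc J.\ An}, {\sc C.\ Henderson}, and
{\sc L.\ Ryzhik} \cite{AHR1}, who observed for smooth monostable $f$ that
the equation is a gradient flow for $\|w\|^2$. In \cite{AHR2} they derive
convergence rates from a parabolic equation for $w$. That equation involves
$P''$, which need not exist here. The passage from \eqref{e:idea} to
convergence is the classical argument of {\sc S.\ {\L}ojasiewicz} \cite{Loj}
and {\sc B.~T.\ Polyak} \cite{Polyak}. Our contribution is the inequality in
\eqref{e:idea}, valid for every profile confined to $J$, together with the
supersolution of \S\ref{ss:barrier}.

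Section~\ref{s:waves} collects the facts needed about waves.
Section~\ref{s:cauchy} treats the Cauchy problem and carries out the first
step. Section~\ref{s:long} carries out the second. The only outside results
we use are standard facts on ordinary differential equations, the heat
equation, and interpolation.

\section{Travelling Waves}\label{s:waves}

Throughout the article, $F(r)=\int_0^rf(s)\dd s$, and we assume:
\begin{itemize}
\item[{\bf (H1)}]
$f:\RR\to\RR$ is continuous. For some $s_0\in(0,1)$ it is positive on
$(-\infty,0)\cup(s_0,1)$ and negative on $(0,s_0)\cup(1,\infty)$. Moreover,
$F(1)<0$.
\end{itemize}

\subsection{Existence of a Wave}

The following lemma is known \cite{DT0}. We include a proof so that finite
width is seen to be a condition on a wave that always exists.

\begin{lemma}\label{l:wave}
There is a travelling wave satisfying \eqref{e:width} with
$-\infty\le z_0<z_1\le+\infty$.
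\end{lemma}

\proof
For $c\ge0$ consider $y'=-2c\sqrt{y^+}-2f(r)$, $y(0)=0$, on $[0,1]$. The
right-hand side is continuous, and it is sublinear and nonincreasing in $y$.
So there is a unique solution $y_c$, and it depends continuously on $c$. We
have $y_0(1)=-2F(1)>0$. If $y_c(1)\ge0$, then $y_c(r)\ge2\int_r^1f>0$ on
$[s_0,1)$, whence
\[
 0\le y_c(1)\le-2F(1)-2c\int_{s_0}^1\Bigl(2\int_r^1f\Bigr)^{1/2}\dd r .
\]
This is impossible for large $c$. Thus $y_c(1)=0$ for some $c>0$. This $y_c$
is positive on $[s_0,1)$. It is also positive on $(0,s_0)$, because there
$y_c'>0$ whenever $y_c\le0$. Let $U:(z_0,z_1)\to(0,1)$ be the inverse of
$r\mapsto\int_{s_0}^ry_c^{-1/2}$. Then $U'=\sqrt{y_c(U)}$ and
$U''=-cU'-f(U)$. Both tend to $0$ at the endpoints, so the extension of $U$
by $0$ and $1$ is of class $C^2$.
\qed

The width is finite, for example, if $|f|$ behaves near $0$ and near $1$
like a power of the distance with exponent in $(0,1)$; see
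\cite[Example 2.4]{DT}.

\subsection{The Slope of a Wave of Finite Width}

From now on $(c,U)$ is a wave of finite width, translated so that
$U(0)=s_0$. Define $P$ on $[0,1]$ by $P(U(z))=U'(z)$. Then
$P\in C[0,1]\cap C^1(0,1)$, $P>0$ on $(0,1)$, and $P(0)=P(1)=0$. Equation
\eqref{e:wave} becomes $PP'+cP+f=0$. Equivalently,
\begin{equation}\label{e:m}
 m(r):=-\frac{f(r)}{P(r)}=P'(r)+c\qquad\text{for } 0<r<1 .
\end{equation}
The function $m$ is continuous, positive on $(0,s_0)$, and negative on
$(s_0,1)$. With $\Pi(r)=\int_0^rP$, integration gives
\begin{equation}\label{e:first}
 \tfrac12P(r)^2+c\,\Pi(r)+F(r)=0\qquad\text{for } 0\le r\le1 .
\end{equation}
In particular $P^2\in C^1[0,1]$, and $c=-F(1)/\Pi(1)>0$.

\section{Solutions of the Cauchy Problem}\label{s:cauchy}

The remaining hypotheses on $f$ are the following.
\begin{itemize}
\item[{\bf (H2)}]
For some $\alpha\in(0,1)$, $f$ is $\alpha$-H\"older continuous on bounded
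intervals.
\item[{\bf (H3)}]
For some $L\ge0$, we have $f(s')-f(s)\le L(s'-s)$ whenever $s<s'$.
\end{itemize}

\subsection{Mild Solutions and Their Regularity}\label{ss:mild}

Let $S(t)$ be the heat semigroup and $(Dg)(t)=\int_0^tS(t-s)g(s)\dd s$. A
{\em mild solution\/} of \eqref{e:cauchy} is a measurable function, bounded
on each strip $\RR\times(0,T)$, such that $u(t)=S(t)u_0+(Df(u))(t)$. We use
three standard facts; see \cite[Ch.~IV, \S\S1--2]{LSU} for the estimates.
\begin{itemize}
\item[(a)]
If $u_0\in L^\infty(\RR)$, then $S(t)u_0\to u_0$ a.e.\ as $t\to0$. For
$t\ge\tau>0$, each derivative of $S(t)u_0$ is bounded by a constant times
$\|u_0\|_\infty$.
\item[(b)]
If $g$ is bounded on $\RR\times(0,T)$, then $|Dg|\le t\|g\|_\infty$.
Moreover $Dg$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, with
constants $C_T\|g\|_\infty$.
\item[(c)]
$D$ maps $C^{\alpha,\alpha/2}(\RR\times[0,T])$ boundedly into
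$C^{2+\alpha,1+\alpha/2}(\RR\times[0,T])$, and
$(\partial_t-\partial_x^2)Dg=g$.
\end{itemize}
For a mild solution, (a), (b), and {\bf (H2)} give $u(t)\to u_0$ a.e.\ as
$t\to0$, and $f(u)\in C^{\alpha,\alpha/2}(\RR\times[\tau,T])$ for
$0<\tau<T$. Restarting at time $\tau$ and using (a) and (c), we see that $u$
is classical for $t>0$. If $0\le u\le1$, the same argument on the intervals
$[t-1,t]$ yields
\begin{equation}\label{e:schauder}
 \sup_{t\ge1}\|u(\cdot,t)\|_{C^{2+\alpha}(\RR)}<\infty .
\end{equation}
Conversely, a bounded classical solution that attains $u_0$ in the
weak$^*$ sense is mild: write Duhamel's formula from time $\tau$ and let
$\tau\to0$.

\subsection{Comparison, Existence, and Uniqueness}

Write $\mathcal N(u)=u_t-u_{xx}-f(u)$.

\begin{lemma}\label{l:comp}
{\rm (Comparison.)}
Let $\underline u,\overline u\in C^{2,1}(\RR\times(0,T])$ be bounded, with
$\mathcal N(\underline u)\le0\le\mathcal N(\overline u)$. If
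$(\underline u-\overline u)^+(\cdot,t)\to0$ a.e.\ as $t\to0$, then
$\underline u\le\overline u$.
\end{lemma}

\proof
By {\bf (H3)}, the function $k=\ee^{-Lt}(\underline u-\overline u)$
satisfies $k_t\le k_{xx}$ wherever $k>0$. For $0<\tau<T$ and $\eps>0$, put
\[
 \phi=k-S(t-\tau)k^+(\cdot,\tau)-\eps(x^2+3t)
 \qquad\text{on } \RR\times[\tau,T].
\]
It is negative for $t=\tau$ and for large $|x|$. At a positive maximum we
would have $k>0$, hence $\phi_t-\phi_{xx}\le-\eps$, which is impossible. So
$\phi\le0$. Let $\eps\to0$ and then $\tau\to0$. Dominated convergence gives
$k\le0$.
\qed

\begin{proposition}\label{p:exist}
For every measurable $u_0:\RR\to[0,1]$, problem \eqref{e:cauchy} has a
unique mild solution $u$, and $0\le u\le1$.
\end{proposition}

\proof
Uniqueness follows from Lemma~\ref{l:comp}. Choose Lipschitz functions $f_n$
on $\RR$ that vanish at $0$ and $1$ and converge to $f$ uniformly on
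$[0,1]$. Picard iteration gives mild solutions $u_n$ for $f_n$, and
$0\le u_n\le1$ by Lemma~\ref{l:comp} applied to $f_n$. By (b) and the
Arzel\`a--Ascoli theorem, a subsequence of $u_n-S(t)u_0=Df_n(u_n)$ converges
locally uniformly. Dominated convergence shows that the corresponding limit
of $u_n$ is a mild solution for $f$.
\qed

\subsection{A Supersolution Built from the Wave}\label{ss:barrier}

The next lemma takes the place of the secant hypothesis of \cite{DT}.

\begin{lemma}\label{l:m}
$m(r)\to+\infty$ as $r\to0+$.
\end{lemma}

\proof
Let $z_0<y<z<0$, and put $d=z-z_0$ and $k=\ee^{|c|(z_1-z_0)}$. Since
$(\ee^{cy}U'(y))'=-\ee^{cy}f(U(y))>0$, we have $U'(y)\le kU'(z)$. Hence
$U(z)\le kd\,U'(z)$. By {\bf (H3)}, $-f(U(y))\le-f(U(z))+LU(z)$. Therefore
\[
 U'(z)=-\int_{z_0}^z\ee^{c(y-z)}f(U(y))\dd y
 \le kd\,\bigl(-f(U(z))+Lkd\,U'(z)\bigr).
\]
That is, $1\le kd\,m(U(z))+Lk^2d^2$. Now let $d\to0$.
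\qed

\begin{proposition}\label{p:confine}
{\rm (Confinement.)}
Under the hypotheses of Theorem~\ref{t:main}, there are $T\ge1$ and $a<b$
such that, for all $t\ge T$,
\[
 u(x,t)=0\ \text{ if } x-ct\le a,\qquad
 u(x,t)=1\ \text{ if } x-ct\ge b .
\]
\end{proposition}

\proof
By \eqref{e:data} we can choose $\ell>0$ with
$\limsup_{x\to-\infty}u_0(x)<U(-2\ell)$. In particular $z_0<-2\ell$. By
Lemma~\ref{l:m} and the sign of $m$, there are constants $0<\kappa\le A$
with
\[
 m(U(z))\ge\kappa\ \text{ for } z_0<z\le-\ell,\qquad
 m(U(z))\le A\ \text{ for } z_0+\ell/2\le z<z_1 .
\]
Define $T_0>0$ by $-2\ell-\kappa T_0=z_0-\ell/2$. For $0\le t\le T_0$ put
\[
 \overline u=U(\theta),\qquad \theta=-2\ell-\kappa t+\ell p,\qquad
 p=\ee^{(x+Kt+R)/\ell},
\]
with constants $K$ and $R$ to be chosen.

If $\theta\notin(z_0,z_1)$, then $\mathcal N(\overline u)=0$. Let
$\theta\in(z_0,z_1)$ and write $m=m(U(\theta))$. We have $f(U)=-mU'$ and
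$U''=(m-c)U'$, while $\theta_x=p$, $\theta_{xx}=p/\ell$, and
$\theta_t=Kp-\kappa$. Hence
\[
 \mathcal N(\overline u)=U'(\theta)
 \bigl[(K-1/\ell)\,p+(c-\kappa)\,p^2+(m-\kappa)(1-p^2)\bigr].
\]
If $p\le1$, then $\theta\le-\ell$, and the last term in the bracket is
nonnegative. If $p>1$, then $\theta\ge z_0+\ell/2$, and that term is at
least $-(A-\kappa)p^2$. In both cases the bracket is at least
\[
 p\,\bigl[K-1/\ell-(|c|+A)\,p\bigr].
\]
Since $\theta<z_1$ forces $p<M:=\frac12+(z_1-z_0)/\ell$, the choice
$K=1/\ell+(|c|+A)M$ makes $\mathcal N(\overline u)\ge0$.

At $t=0$ we have $\overline u\ge U(-2\ell)\ge u_0$ a.e.\ on some half-line
$x\le x_0$. For large $R$ we also have $\overline u(x,0)=1$ for $x\ge x_0$.
Lemma~\ref{l:comp} now gives
\[
 u(x,T_0)\le U(z_0-\ell/2+\ell p).
\]
The right-hand side vanishes where $p\le\frac12$, that is, on a half-line
$x\le x_1$. Consequently $u(x,T_0)\le U(x-x_1+z_1)$ for all $x$. Comparing
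once more, we obtain
\[
 u(x,t)\le U\bigl(x-x_1+z_1-c(t-T_0)\bigr)\qquad\text{for } t\ge T_0 .
\]
This proves the first assertion.

Neither this argument nor Lemma~\ref{l:m} used the sign of $c$ or of $F(1)$.
So both apply to the solution $1-u(-x,t)$, with reaction term $-f(1-s)$,
profile $1-U(-z)$, and speed $-c$. This proves the second assertion.
\qed

\section{Behavior of Solutions for Large Time}\label{s:long}

Fix $J=[a,b]$ and $T$ as in Proposition~\ref{p:confine}. Let $\mathcal V$ be
the set of $C^2$-functions $v:\RR\to[0,1]$ that equal $0$ on $(-\infty,a]$
and $1$ on $[b,\infty)$. Put
\[
 \|h\|^2=\int_a^b\ee^{cz}h(z)^2\dd z,
\]
and fix $N$ such that $\int_J|h|\le N\|h\|$ and $\|h\|\le N\sup_J|h|$ for
all $h$.

\subsection{An Inequality for the Shape Defect}

\begin{proposition}\label{p:key}
There is a constant $\Lambda>0$ such that
\[
 \|v'-P(v)\|\le\Lambda\,\|v''+cv'+f(v)\|
 \qquad\text{for every } v\in\mathcal V .
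\]
\end{proposition}

\proof
Put $w=v'-P(v)$, $g=v''+cv'+f(v)$, and $\delta=\frac12\min\{s_0,1-s_0\}$.

\smallskip
{\em Case 1: $\int_J|w|\ge\delta$.}
By \eqref{e:first}, $(P^2)'=-2(cP+f)$ on $[0,1]$. Therefore
\begin{equation}\label{e:poho}
 \frac{\mathrm d}{\mathrm dz}\Bigl[\ee^{cz}\bigl(v'^2-P(v)^2\bigr)\Bigr]
 =\ee^{cz}\bigl(2v'g-cw^2\bigr).
\end{equation}
The square bracket vanishes at $a$ and $b$. Integrating over $J$, we get
\[
 c\|w\|^2\le2\|g\|\,\|v'\|\le2\|g\|\bigl(\|w\|+N\max P\bigr).
\]
In the present case $1\le N\|w\|/\delta$. Since $c>0$, it follows that
\[
 \|w\|\le\frac2c\Bigl(1+\frac{N^2\max P}{\delta}\Bigr)\|g\| .
\]

{\em Case 2: $\int_J|w|<\delta$.}
Since $v'\ge w$, the function $v$ cannot decrease by more than $\delta$
between two points of $J$. Choose $z_*\in J$ with $v(z_*)=s_0$. Then
\[
 v\le s_0+\delta\ \text{ on } [a,z_*],\qquad
 v\ge s_0-\delta\ \text{ on } [z_*,b].
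\]
Wherever $v$ equals $0$ or $1$ it has an extremum, so $w=0$ there. Thus, on
the open set $\{w\ne0\}$, we have $0<v<1$, the function $w$ is of class
$C^1$, and \eqref{e:m} gives
\[
 w'=v''-(m(v)-c)\,v'=g-m(v)\,w .
\]
Let $B=\max_{|r-s_0|\le\delta}|m(r)|$. By the sign of $m$, we have $m\ge-B$
on $(0,s_0+\delta]$ and $m\le B$ on $[s_0-\delta,1)$. Hence, where $w\ne0$,
\[
 |w|'\le B|w|+|g|\ \text{ on } [a,z_*],\qquad
 -|w|'\le B|w|+|g|\ \text{ on } [z_*,b].
\]
Now $w$ is continuous and $w(a)=w(b)=0$. Given $z$ with $w(z)\ne0$, apply
Gronwall's inequality starting from the nearest zero of $w$ on the left if
$z\le z_*$, and from the nearest zero on the right if $z>z_*$. This gives
$|w(z)|\le\ee^{B(b-a)}\int_J|g|$. Therefore
$\|w\|\le N^2\ee^{B(b-a)}\|g\|$.
\qed

\begin{remark}\rm
Identity \eqref{e:poho} is the infinitesimal form of a known fact: a
translation multiplies the weighted energy by a constant (see
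\cite[\S1]{GR}). The condition $c\ne0$ cannot be dropped. If $F(1)=0$, a
wave of finite width is stationary. Gluing translates of $U(z)$, $U(-z)$,
and $U(z)$ then gives a nonmonotone stationary solution that satisfies
\eqref{e:data}.
\end{remark}

\subsection{Convergence to the Wave}

The function $v(z,t)=u(z+ct,t)$ belongs to $\mathcal V$ for each $t\ge T$,
and it solves
\begin{equation}\label{e:moving}
 v_t=v_{zz}+cv_z+f(v).
\end{equation}
Put $w=v_z-P(v)$ and $E(t)=\frac12\|w(\cdot,t)\|^2$.

\begin{lemma}\label{l:energy}
$E'(t)=-\|v_t(\cdot,t)\|^2$ for $t\ge T$.
\end{lemma}

\proof
By \eqref{e:first},
$\frac12\ee^{cz}w^2=\ee^{cz}\bigl(\frac12v_z^2-F(v)\bigr)
-\bigl(\ee^{cz}\Pi(v)\bigr)_z$. Hence
\[
 E(t)=\int_a^b\ee^{cz}\bigl(\tfrac12v_z^2-F(v)\bigr)\dd z-\ee^{cb}\,\Pi(1).
\]
Differentiating and integrating by parts, we obtain
\[
 E'(t)=-\int_a^b\ee^{cz}\bigl(v_{zz}+cv_z+f(v)\bigr)v_t\dd z=-\|v_t\|^2 .
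\]
There are no boundary terms, since $v_z=0$ at $a$ and $b$. If the
integration by parts is done on difference quotients in $t$, only the
continuity of $v_t$, $v_z$, and $v_{zz}$ is needed.
\qed

\noindent{\em Proof of Theorem~\ref{t:main}.}
The assertions on existence, uniqueness, and regularity of $u$ were proved
in Section~\ref{s:cauchy}. Proposition~\ref{p:key} and \eqref{e:moving} give
$\|w\|\le\Lambda\|v_t\|$. So Lemma~\ref{l:energy} yields $E'\le-2\lambda E$
with $\lambda=\Lambda^{-2}$, and hence $E(t)\le C\ee^{-2\lambda t}$. For
$T\le t\le t'\le t+1$, the Cauchy--Schwarz inequality gives
\[
 \|v(\cdot,t')-v(\cdot,t)\|^2\le\int_t^{t'}\|v_t(\cdot,s)\|^2\dd s
 \le E(t)\le C\ee^{-2\lambda t}.
\]
Combine this with \eqref{e:schauder} and the interpolation inequality
\[
 \|h\|_{C^2(J)}\le C\|h\|^{\vartheta}\,
 \|h\|_{C^{2+\alpha}(J)}^{1-\vartheta},
 \qquad \vartheta=\frac{2\alpha}{5+2\alpha}.
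\]
Since $v(\cdot,t')-v(\cdot,t)$ vanishes outside $J$, we obtain
$\|v(\cdot,t')-v(\cdot,t)\|_{C^2(\RR)}\le C\ee^{-\gamma t}$ with
$\gamma=\vartheta\lambda$. Summing a geometric series, we find
$V\in\mathcal V$ such that
\[
 \|v(\cdot,t)-V\|_{C^2(\RR)}\le C\ee^{-\gamma t}\qquad\text{for } t\ge T .
\]
By \eqref{e:schauder}, this extends to $t\ge1$ with a larger $C$.

Since $E(t)\to0$, the limit satisfies $V'=P(V)\ge0$. So $I=\{0<V<1\}$ is a
bounded open interval. Let $Z$ be the inverse of $U$ on $(z_0,z_1)$. Then
$Z'=1/P$, and therefore $(Z\circ V)'=1$ on $I$. Thus $V=U(\cdot+\zeta)$ on
$I$ for some $\zeta\in\RR$. By continuity and monotonicity, both functions
equal $0$ to the left of $I$ and $1$ to the right of it. Hence
$V=U(\cdot+\zeta)$ on $\RR$. The shift is unique because distinct translates
of $U$ are distinct functions.
\qed

\begin{corollary}\label{c:unique}
{\rm (Uniqueness of the wave.)}
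Under the hypotheses of Theorem~\ref{t:main}, every travelling wave
$(\tilde c,W)$ has $\tilde c=c$, and $W$ is a translate of $U$.
\end{corollary}

\proof
By \eqref{e:wave} and the sign of $f$ outside $[0,1]$, $W$ has neither a
negative minimum nor a maximum above $1$. So $0\le W\le1$, and
Theorem~\ref{t:main} applies to the solution $W(x-\tilde ct)$. It gives
$W(z+(c-\tilde c)t)\to U(z+\zeta)$ for every $z$ as $t\to\infty$. If
$\tilde c\ne c$, the limit would be constant. Hence $\tilde c=c$ and
$W=U(\cdot+\zeta)$.
\qed

\makeatletter\renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother
\begin{thebibliography}{99}

\bibitem{AHR1}
J.~An, C.~Henderson, and L.~Ryzhik,
{\it Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts},
arXiv:2208.02880.

\bibitem{AHR2}
J.~An, C.~Henderson, and L.~Ryzhik,
{\it Front location determines convergence rate to traveling waves},
arXiv:2307.09523.

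\bibitem{Chen}
X.~Chen,
{\it Existence, uniqueness, and asymptotic stability of traveling waves in
nonlocal evolution equations},
Adv. Differential Equations, {\bf 2} (1997), 125--160.

\bibitem{DT0}
P.~Dr\'abek and P.~Tak\'a\v{c},
{\it New patterns of travelling waves in the generalized Fisher--Kolmogorov
equation},
Nonlinear Differ. Equ. Appl. (NoDEA), {\bf 23} (2016), Article~7.

\bibitem{DT}
P.~Dr\'abek and P.~Tak\'a\v{c},
{\it Convergence to travelling waves in the Fisher--Kolmogorov equation with
a non-Lipschitzian reaction term},
arXiv:1605.05506.

\bibitem{FM}
P.~C. Fife and J.~B. McLeod,
{\it The approach of solutions of nonlinear diffusion equations to
travelling front solutions},
Arch. Rational Mech. Anal., {\bf 65} (1977), 335--361.

\bibitem{Fisher}
R.~A. Fisher,
{\it The wave of advance of advantageous genes},
Ann. of Eugenics, {\bf 7} (1937), 355--369.

\bibitem{GR}
T.~Gallay and E.~Risler,
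{\it A variational proof of global stability for bistable travelling waves},
arXiv:math/0612684.

\bibitem{GK}
T.~Giletti and H.-Y. Kim,
{\it Convergence to a terrace solution in multistable reaction-diffusion
equations with discontinuities},
arXiv:2207.14565.

\bibitem{KPP}
A.~Kolmogorov, I.~Petrovski, and N.~Piscounov,
{\it \'Etude de l'\'equation de la diffusion avec croissance de la
quantit\'e de mati\`ere et son application \`a un probl\`eme biologique},
Bull. Univ. Moscou, S\'er. Internat., Sec.~A, {\bf 1} (1937), 1--25.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva,
{\sl ``Linear and Quasi-linear Equations of Parabolic Type''},
Transl. Math. Monographs, Vol.~{\bf 23}, Amer. Math. Soc., Providence, 1968.

\bibitem{Loj}
S.~{\L}ojasiewicz,
{\it Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels},
in {\sl ``Les \'Equations aux D\'eriv\'ees Partielles''}, CNRS, Paris, 1963,
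87--89.

\bibitem{MN}
C.~B. Muratov and M.~Novaga,
{\it Global exponential convergence to variational traveling waves in
cylinders},
arXiv:1105.1190.

\bibitem{Polyak}
B.~T. Polyak,
{\it Gradient methods for minimizing functionals},
Zh. Vychisl. Mat. Mat. Fiz., {\bf 3} (1963), 643--653.

\end{thebibliography}
\end{document}
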